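\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\nabla\cdot}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bff}{\boldsymbol f}
\DeclareMathOperator*{\argmin}{argmin}

\title{Generalized Newtonian Flows Are as Hard as General Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

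\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds, valid for all algorithms, on the cost of variable-viscosity Stokes and $p$-Stokes problems on uniform meshes. The key idea is that a two-valued viscosity can form a mechanism whose motion solves a prescribed linear system. Up to logarithms, a planar problem with $N$ cells encodes any dense system of order $N^{1/2}$, and a three-dimensional problem encodes any system with $N^{2/3}$ nonzero entries. The systems have polynomially bounded entries and condition numbers, and the viscosity contrast is polynomial. Hence no contrast-robust planar solver improves on the exponent of nested dissection, unless such dense systems can be solved faster than matrices can be multiplied. In the plane this holds even for approximating the exact flow with relative energy error $1/2$. The same reductions apply to accurate solutions of the constant-coefficient $p$-Stokes problem, for every $p\ne2$. For parallel algorithms we prove an unconditional result. If the messages of each subdomain have the size of its interface, then $N^{1/12-o(1)}$ rounds of communication are necessary for suitable partitions, whatever the coarse space. In particular, no multigrid or domain decomposition method with such messages is robust for all viscosities.
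\end{abstract}

\section{Introduction}

We study the computational cost of the minimization problems
\begin{equation}\label{eq:intro}
\argmin_{\diver\bu=0}\int_\Omega\phi(|\eps(\bu)|)-\bff\cdot\bu\dx
\qquad\text{and}\qquad
\argmin_{\diver\bu=0}\int_\Omega\tfrac12\mu(x)|\eps(\bu)|^2-\bff\cdot\bu\dx,
\end{equation}
where $\Omega\subset\R^d$, $d=2,3$, the velocity vanishes on $\partial\Omega$, and $\eps(\bu)$ is its symmetric gradient. The first problem describes creeping generalized Newtonian flow. The second is the weighted Stokes problem to which many nonlinear solvers reduce the first.

Among these solvers are the Ka\v canov iteration and its relaxations \cite{DFTW,HS}; for recent Newton-type methods, see \cite{DGSW}. The viscosities they generate can vary by many orders of magnitude. Much effort has therefore gone into Stokes solvers whose cost is proportional to the number of unknowns and insensitive to the contrast, among them Schur complement preconditioners \cite{MM,GO,RSG} and augmented Lagrangian multigrid \cite{SSW}. Spectral coarse spaces for elliptic systems \cite{GenEO} give contrast-independent iteration counts, but the coarse problem may be large. For scalar diffusion the matter is settled: the finite element matrix is spectrally equivalent to a graph Laplacian, and the system can be solved in nearly linear time for any cellwise constant coefficient \cite{BHV,ST}.

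Our point of departure is the work of Zampini, Boffi, Dovletov, and Markowich \cite{ZBDM}. They approximate the first problem in \eqref{eq:intro} by a flow of problems of the second kind, observe mesh-independent iteration counts in several tests, and propose algebraic multigrid and BDDC for the linear steps. This raises the question of whether some solver for \eqref{eq:intro} is provably scalable for all data, as in the case of scalar diffusion.

We show that the obstruction lies in the problems themselves. On a uniform mesh with $N$ cells, both the weighted Stokes problem with two viscosity values and the constant-coefficient $p$-Stokes problem, $p\neq2$, simulate arbitrary polynomially conditioned linear systems. A robust planar solver of cost $N^\alpha$ would solve dense systems of order $m$ at cost $m^{2\alpha+o(1)}$. For the linear problem this matches nested dissection \cite{George,LRT}, which costs $N^{\omega/2+o(1)}$, where $\omega$ is the exponent of matrix multiplication. In three dimensions, any $\alpha<4/3$ would give a subquadratic algorithm for general sparse systems (Theorem~\ref{thm:seq}).

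These two statements are reductions. For parallel methods we need no hypothesis. If the subdomains have side about $m$ and the number $R$ of communication rounds is below the number of subdomains in each direction, then some processor must send $\gtrsim m^2/R^4$ bits (Theorem~\ref{thm:par}). So a method with polylogarithmically many rounds must transmit, up to logarithms, as much data as a whole subdomain contains.

The closest earlier result is due to Kyng and Zhang \cite{KZ}, who proved that truss stiffness matrices are as hard as general linear systems; see \cite{DKPZ} for simplicial complexes. Their trusses have unrestricted geometry and connectivity, while trusses with well-shaped geometry and controlled stiffness admit faster solvers \cite{DS,KPSZ}. Here the mesh is the uniform grid, the material is isotropic and incompressible, and in the nonlinear case only the load varies. To our knowledge, no superlinear lower bound, even a conditional one, was known in this setting. That high-contrast elastic media can imitate mechanisms is familiar from homogenization \cite{MC,CS}. Our planar mechanism adapts Kelvin's equation-solving machine \cite{Kelvin}. The communication bound follows the pattern of pointer chasing \cite{NW}, with a unit vector as the pointer. Bounds for distributed linear algebra in other models can be found in \cite{AS,DKS}.

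Section~\ref{sec:prelim} fixes the discretization and the kinematic notions. Section~\ref{sec:mech} turns linear systems into flows. Section~\ref{sec:lower} derives the lower bounds, and Section~\ref{sec:concl} discusses their scope. The proofs are deferred to Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite element setting}

Let $\Omega\subset\R^d$ be a cube made of $N\ge2$ closed unit cubes, which we call \emph{blocks}. Each block is divided into $2^d$ equal cells. After rescaling, this is the uniform mesh of size $h\simeq N^{-1/d}$ on the unit cube. We fix $k\ge2$ and use the Taylor--Hood pair: $U_h$ consists of the continuous, cellwise $\mathcal Q_k$ vector fields vanishing on $\partial\Omega$, and $Q_h$ of the continuous, cellwise $\mathcal Q_{k-1}$ functions. We set
\[
W_h:=\Big\{\bv\in U_h:\int_\Omega q\,\diver\bv\dx=0\ \ \forall q\in Q_h\Big\}.
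\]
Loads $\bff$ are cellwise in $\mathcal Q_k^d$. Constants $c,C>0$, and those hidden in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $d$, $k$ and $p$.

Let $\Sigma$ be a union of blocks, called \emph{stiff}; the other blocks are \emph{soft}. Given $M\ge1$, let $\mu=M$ on $\Sigma$ and $\mu=1$ elsewhere. We consider
\begin{align}
\bu_h&=\argmin_{\bv\in W_h}\int_\Omega\tfrac12\mu|\eps(\bv)|^2-\bff\cdot\bv\dx,\tag{L}\label{eq:L}\\
\bu_h&=\argmin_{\bv\in W_h}\int_\Omega\tfrac1p|\eps(\bv)|^p-\bff\cdot\bv\dx,\qquad p\in(1,\infty)\setminus\{2\}.\tag{P}\label{eq:P}
\end{align}
A \emph{$\tau$-solution} of either problem is a field $\tilde\bu\in U_h$ with $\|\nabla(\tilde\bu-\bu_h)\|_{L^2(\Omega)}\le\tau$. The energy norm of \eqref{eq:L} is $\|\bv\|_\mu:=\|\mu^{1/2}\eps(\bv)\|_{L^2(\Omega)}$. For \eqref{eq:P} we use the standard equivalence (see, e.g., \cite{DK})
\begin{equation}\label{eq:bregman}
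\tfrac1p|Y+Z|^p-\tfrac1p|Y|^p-|Y|^{p-2}Y:Z\simeq(|Y|+|Z|)^{p-2}|Z|^2 .
\end{equation}

Let $U_h(T)$ be the set of fields in $U_h$ that vanish outside the block $T$. Statement (i) of the next lemma is the classical macroelement condition \cite{Stenberg}.

\begin{lemma}\label{lem:bubble}
Let $T$ be a block.
\begin{enumerate}
\item[(i)] Every linear functional on $Q_h|_T$ that vanishes on constants has the form $q\mapsto\int_Tq\,\diver\bv\dx$ with $\bv\in U_h(T)$.
\item[(ii)] There is $\bb\in U_h(T)\cap W_h$ such that $|\eps(\bb)|^{-\kappa}\in L^1(T)$ for all sufficiently small $\kappa>0$.
\end{enumerate}
\end{lemma}

\subsection{Motions}

A field is \emph{rigid} if it is affine with skew-symmetric gradient. Two blocks are \emph{adjacent} if they share a $(d-1)$-dimensional face.

\begin{definition}
A \emph{motion} is a continuous field $\bw:\Sigma\to\R^d$ that is rigid on each stiff block and vanishes on $\Sigma\cap\partial\Omega$. A \emph{chamber} is a connected component of the soft blocks under adjacency. A motion, extended by zero to $\partial\Omega$, is \emph{balanced} if its flux out of every chamber is zero.
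\end{definition}

\begin{lemma}\label{lem:ext}
Every balanced motion $\bw$ has an extension $\bv\in W_h$ with $\|\nabla\bv\|_{L^\infty}\lesssim N\|\bw\|_{L^\infty}$. It also has a divergence-free extension $\bv\in H^1_0(\Omega;\R^d)$ with $\|\nabla\bv\|_{L^2}\lesssim N^{3/2}\|\bw\|_{L^\infty}$.
\end{lemma}

We also need to measure how far a field $\bv\in L^2(\Omega;\R^d)$ is from being a motion. Let $\br_T$ be its $L^2(T)$-projection onto the rigid fields. The \emph{defect} $\eta(\bv)$ is the largest of the numbers
\[
|\br_T(z)-\br_{T'}(z)|\quad(z\text{ a vertex of }T\text{ and }T'),\qquad |\br_T(z)|\quad(z\in\partial\Omega\text{ a vertex of }T),
\]
where $T,T'$ range over the stiff blocks. It is a seminorm.

\begin{lemma}\label{lem:defect}
\begin{enumerate}
\item[(i)] For $\bv\in U_h$ we have $\eta(\bv)\lesssim\max_{T\subset\Sigma}\|\eps(\bv)\|_{L^1(T)}$.
\item[(ii)] For $d=2$ and $\bv\in H_0^1(\Omega;\R^2)$ we have $\eta(\bv)^2\lesssim\|\eps(\bv)\|_{L^2(\Sigma)}\|\nabla\bv\|_{L^2(\Omega)}$.
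\end{enumerate}
\end{lemma}

\section{Reformulation of linear systems as flows}\label{sec:mech}

A \emph{$\beta$-bit system} of order $m$ is a system $Ax=g$ whose entries are integers of modulus less than $2^\beta$, with $A\in\Z^{m\times m}$ invertible and $\|A^{-1}\|\le2^\beta$. A \emph{readout} is a functional $\bv\mapsto\int_\Omega\bff\cdot\bv\dx$ with $|\bff|\lesssim1$, where $\bff$ is affine on each block and supported on at most two stiff blocks.

\begin{definition}\label{def:enc}
The set $\Sigma$ and the readouts $\ell_0,\dots,\ell_m$ \emph{encode} $x^*\in\R^m$ with constant $\Lambda\ge1$ if
\begin{enumerate}
\item[(E1)] there is a balanced motion $\bw$ with $\ell_0(\bw)=1$ and $\|\bw\|_{L^\infty}\le\Lambda$;
\item[(E2)] $|\ell_j(\bv)-x_j^*\,\ell_0(\bv)|\le\Lambda\,\eta(\bv)$ for all $\bv\in L^2(\Omega;\R^d)$ and $1\le j\le m$.
\end{enumerate}
\end{definition}

\subsection{The planar case}\label{sec:plane}

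We first pass to a homogeneous system with coefficients in $\{0,1\}$. Let $\tilde A$ be the square matrix obtained from $[A,-g]$ by appending a zero row. For $1\le j\le m+1$ and $0\le\gamma<\beta$, introduce unknowns $y^+_{j\gamma},\hat y^+_{j\gamma},y^-_{j\gamma}$ subject to
\begin{equation}\label{eq:binary}
y^+_{j\gamma}+y^-_{j\gamma}=0,\qquad \hat y^+_{j\gamma}+y^-_{j\gamma}=0,\qquad y^+_{j\gamma}+\hat y^+_{j\gamma}+y^-_{j,\gamma+1}=0,
\end{equation}
the last equation being omitted for $\gamma=\beta-1$. With $y_j:=y^+_{j0}$, these equations give $y^\pm_{j\gamma}=\pm2^\gamma y_j$. By binary expansion, each row of $\tilde Ay=0$ becomes a sum of distinct unknowns $y^\pm_{j\gamma}$.

We group the unknowns by $j$, placing $y_j$ last in its group. We group the $3\beta-1$ equations \eqref{eq:binary} of index $j$ with row $j$ of $\tilde A$. The result is a system
\[
X\xi=0,\qquad X=(X_{ij})_{0\le i,j<n}\in\{0,1\}^{n\times n},\qquad n=3\beta(m+1),
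\]
whose last unknown is $\xi_{n-1}=y_{m+1}$. Each entry of $\tilde A$ affects only the corresponding $3\beta\times3\beta$ submatrix of $X$.

Let $\Omega=(-12,12n+8)^2$. A \emph{horizontal connector} at $z\in\Z^2$ consists of the four blocks
\[
z+[0,1]\times[-1,0],\quad z+[1,2]\times[0,1],\quad z+[2,3]\times[-1,0],\quad z+[3,4]\times[0,1].
\]
They lie alternately below and above its \emph{axis}, the segment from $z$ to $z+4e_1$. We call the two middle blocks its \emph{links}. A \emph{vertical connector} is obtained by exchanging the roles of the coordinates. The set $\Sigma$ is the union of
\begin{enumerate}
\item[(a)] the \emph{plates} $C_{ij}=(12i,12j)+[0,8]^2$, for $0\le i<n$ and $-1\le j\le n$;
\item[(b)] horizontal connectors at $(12i+8,12j+2)$ and $(12i+8,12j+6)$, for $0\le i<n-1$ and $0\le j<n$;
\item[(c)] vertical connectors at $(12i+2+4X_{ij},12j+8)$, for $0\le i<n$ and $-1\le j<n$, where $X_{i,-1}:=0$.
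\end{enumerate}
The plates with $j=-1$ and $j=n$ are attached to the wall. The entry $X_{ij}$ affects only the square $(12i,12j)+[0,12]^2$.

For $0\le j<n$, let $\rho_j(\bv)$ be the angular velocity of $\br_T$ on the lower left block $T$ of $C_{0j}$, and let $\rho_n:=0$. Put $\xi_j(\bv):=\rho_j(\bv)-\rho_{j+1}(\bv)$. The readouts $\ell_1,\dots,\ell_m,\ell_0$ are the components of $\xi(\bv)$ in the positions of $y_1,\dots,y_m,y_{m+1}$.

\begin{theorem}\label{thm:plane}
For every $\beta$-bit system of order $m$, this construction has $N=O(\beta^2m^2)$ blocks, takes $O(N)$ operations, and encodes $A^{-1}g$ with $\Lambda\le(2^\beta m)^C$.
\end{theorem}

A connector transmits only the velocity along its axis. Hence all plates of a row turn at the same rate, and column $i$ imposes equation $i$ of $X\xi=0$. The mechanism cuts the fluid into sealed chambers, and incompressibility could lock it. This is why each connector has two links: their common vertex can move sideways and exchange any volume between the two neighboring chambers.

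\subsection{The three-dimensional case}

In space, rigid bodies can pass around each other, so we can exploit sparsity.

\begin{theorem}\label{thm:space}
Let $d=3$, and consider a $\beta$-bit system whose matrix has $\sigma$ nonzero entries. There is an encoding of $A^{-1}g$ with $N=O((\beta\sigma)^{3/2})$ blocks and $\Lambda\le(2^\beta\sigma)^C$, and it can be constructed in $O(N)$ operations.
\end{theorem}

\subsection{From mechanisms to flows}

For \eqref{eq:L}, we drive the mechanism with the load $\ell_0$. In \eqref{eq:P} there is no coefficient to choose, so the contrast has to be created by a background flow. Let $\bu_0\in W_h$ be the sum of the translates of $\bb$ over all stiff blocks if $p>2$, and over all soft blocks if $p<2$. For $\delta>0$, define the load cell by cell through
\begin{equation}\label{eq:load}
\int_\Omega\bff\cdot\bv\dx=\int_\Omega|\eps(\bu_0)|^{p-2}\eps(\bu_0):\eps(\bv)\dx+\delta\,\ell_0(\bv).
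\end{equation}
Apart from the last term, on each block $\bff$ is either zero or a translate of one fixed bounded function.

\begin{theorem}\label{thm:flow}
Let $\Sigma,\ell_0,\dots,\ell_m$ encode $x^*$ with constant $\Lambda$, and let $\theta\in(0,1)$. There are numbers $M,\delta^{-1},\tau^{-1}\in[1,(N\Lambda/\theta)^C]$, depending only on $N,\Lambda,\theta$, such that
\begin{equation}\label{eq:recover}
\max_{1\le j\le m}\Big|\frac{\ell_j(\tilde\bw)}{\ell_0(\tilde\bw)}-x_j^*\Big|\le\theta
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\tilde\bw$ is a $\tau$-solution of \eqref{eq:L} with load $\ell_0$;
\item[(ii)] $\bu_0+\tilde\bw$ is a $\tau$-solution of \eqref{eq:P} with load \eqref{eq:load};
\item[(iii)] $d=2$, $\tilde\bw\in H_0^1(\Omega;\R^2)$ is divergence-free, and $\|\tilde\bw-\bu\|_\mu\le\frac12\|\bu\|_\mu$, where $\bu$ is the exact solution of the weighted Stokes problem with load $\ell_0$.
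\end{enumerate}
\end{theorem}

\begin{remark}
Statement (iii) involves no finite element space and no small tolerance. Thus the planar lower bounds below apply to every method that returns such a rough approximation of the exact flow, in a form from which the readouts can be evaluated. The proofs of (i) and (ii) are also unchanged if the minimization is over $U_h$ instead of $W_h$. They therefore cover two-phase elasticity and the symmetric $p$-Laplacian.
\end{remark}

\section{Lower bounds for solvers}\label{sec:lower}

\subsection{Sequential algorithms}

We count arithmetic operations. A solver has \emph{exponent} $\alpha\ge1$ if, for loads with $|\bff|\lesssim1$, it computes a $\tau$-solution in $N^{\alpha+o(1)}$ operations whenever $M$ and $1/\tau$ are bounded by a fixed but arbitrary power of $N$. This allows any polylogarithmic dependence on the contrast and the tolerance. A multigrid method with linear cost per cycle and a uniform contraction factor would have exponent one.

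\begin{theorem}\label{thm:seq}
Suppose that \eqref{eq:L}, or \eqref{eq:P} for a single $p\neq2$, has a solver of exponent $\alpha$. Then every $\beta$-bit system of order $m$ with $\beta=O(\log m)$ and $\sigma$ nonzero entries can be solved, to any inverse polynomial accuracy, in
\[
m^{2\alpha+o(1)}\ \text{ operations if }d=2,\qquad \sigma^{3\alpha/2+o(1)}\ \text{ operations if }d=3.
\]
\end{theorem}

\begin{remark}
Penalizing the discrete divergence turns \eqref{eq:L} into a positive definite system with a local stencil. Nested dissection \cite{George,LRT} solves it with exponent $\omega(d-1)/d$. For $d=2$, Theorem~\ref{thm:seq} shows that this is optimal unless polynomially conditioned dense systems can be solved with an exponent below $\omega$. In particular, any planar solver with $\alpha<3/2$ is already a subcubic algorithm for dense systems. For $d=3$, an exponent $\alpha<4/3$ would give a subquadratic algorithm for sparse systems. We know of no such algorithm, even under the hypothesis $\omega=2$; see \cite{BV,PV} for these two problems. If $\omega=2$, then $4/3$ is again the exponent of nested dissection.
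\end{remark}

\subsection{Parallel algorithms}

Let $d=2$, and partition $\Omega$ into subdomains. Each is owned by a processor that knows $\mu$ and $\bff$ there. In each \emph{round}, every processor broadcasts a message to all others. The message may depend on its own data, on all earlier messages, and on shared random bits. After the last round, each processor outputs the velocity on its subdomain. A processor \emph{sends at most $D$ bits} if the sequence of its messages takes at most $2^D$ values.

Local computation is unlimited. Exact subdomain solves, local eigenproblems, and any coarse problem assembled from the messages are free. Set-up and iteration phases are both counted.

\begin{theorem}\label{thm:par}
Let $m\ge3$ and $1\le P\le m$. There are a square with $N\simeq(Pm\log m)^2$ blocks and a Cartesian partition of it into $O(P^2)$ subdomains of side $O(m\log m)$ with the following property. Suppose that an algorithm computes, with probability at least $2/3$, an $N^{-C}$-solution of each instance of \eqref{eq:L} with $M\le N^C$ and $|\bff|\le C$. If it uses $R<P$ rounds and each processor sends at most $D$ bits, where $D\ge m$, then
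\begin{equation}\label{eq:tradeoff}
(R+1)^4D\ge c\,m^2 .
\end{equation}
The same holds for \eqref{eq:P}, for every $p\ne2$.
\end{theorem}

Suppose that each message has $m^{1+o(1)}$ bits, the size of an interface vector. Taking $P=\lceil m^{1/5}\rceil$ in the theorem gives
\[
R\ge m^{1/5-o(1)}=N^{1/12-o(1)}=h^{-1/6+o(1)}.
\]
A Schwarz or BDDC step, a multigrid V-cycle, and a Krylov step each use $O(\log N)$ rounds. So no such method with interface-sized messages has a polylogarithmic iteration count for all data. For \eqref{eq:P}, the bound concerns the total over all nonlinear and linear iterations.

\begin{remark}
No such bound holds for scalar diffusion. There, each processor can broadcast a spectral sparsifier \cite{BSS} of the Schur complement of an equivalent graph Laplacian \cite{BHV}. It has interface size, and a logarithmic number of preconditioned iterations then suffices.
\end{remark}

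The proof places $P$ random rotations in $P$ different subdomains. It rests on the next lemma, which says that a short message localizes the action of a rotation on only a few directions. We write $\pi_W$ for the orthogonal projection onto $W$.

\begin{lemma}\label{lem:haar}
Let $3\le m\le D\le m^2$ and $J=\lceil\sqrt D\rceil$. Let $O$ be uniformly distributed on a subset of $SO(m)$ of Haar measure at least $4^{-D}$. Then there is a subspace $K\subset\R^m$ with $\dim K<J$ such that
\[
\E|\pi_WOx|^2\le C_0\frac Jm|x|^2\qquad\text{for all }x\perp K\text{ and all subspaces }W\text{ with }\dim W\le J,
\]
where $C_0\ge1$ is an absolute constant.
\end{lemma}

\section{Conclusions}\label{sec:concl}

Weighted Stokes and $p$-Stokes problems on uniform meshes contain general linear systems. In the plane, this ties the complexity of the weighted problem to that of dense linear algebra, and it rules out solvers that are both robust and scalable in communication. A proof of scalability, whether for the schemes of \cite{ZBDM} or for any other, must therefore restrict the viscosity, the load, or the required accuracy.

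Our bounds are worst-case statements and do not conflict with good performance on benchmarks. For \eqref{eq:P} they concern rough loads and the algebraic accuracy $N^{-C}$, which a uniformly contractive iteration reaches in $O(\log N)$ steps. They do not address solving \eqref{eq:P} only up to the discretization error. We also do not claim that the exponent $4$ in \eqref{eq:tradeoff} is optimal. It would be useful to find checkable conditions on $\mu$ that exclude the mechanisms built here.

\begin{thebibliography}{99}\small
\bibitem{AS} Y. Arjevani and O. Shamir. Communication complexity of distributed convex learning and optimization. In \emph{NIPS}, 2015.
\bibitem{BV} M. Bafna and N. Vyas. Optimal fine-grained hardness of approximation of linear equations. In \emph{ICALP}, 2021.
\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41, 2012.
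\bibitem{BHV} E. G. Boman, B. Hendrickson, and S. Vavasis. Solving elliptic finite element systems in near-linear time with support preconditioners. \emph{SIAM J. Numer. Anal.}, 46, 2008.
\bibitem{CS} M. Camar-Eddine and P. Seppecher. Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.}, 170, 2003.
\bibitem{DKS} Y. Dagan, G. Kur, and O. Shamir. Space lower bounds for linear prediction in the streaming model. In \emph{COLT}, 2019.
\bibitem{DS} S. I. Daitch and D. A. Spielman. Support-graph preconditioners for 2-dimensional trusses. arXiv:cs/0703119, 2007.
\bibitem{DGSW} G. G. de Diego, F. Garcia, G. Stadler, and K. Wang. Transform before linearizing: robust Newton methods for singular $p$-Laplace and $p$-Stokes equations. arXiv:2609.12241, 2026.
\bibitem{DFTW} L. Diening, M. Fornasier, R. Tomasi, and M. Wank. A relaxed Ka\v canov iteration for the $p$-Poisson problem. \emph{Numer. Math.}, 145, 2020.
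\bibitem{DK} L. Diening and C. Kreuzer. Linear convergence of an adaptive finite element method for the $p$-Laplacian equation. \emph{SIAM J. Numer. Anal.}, 46, 2008.
\bibitem{DKPZ} M. Ding, R. Kyng, M. Probst Gutenberg, and P. Zhang. Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets. In \emph{ICALP}, 2022.
\bibitem{George} A. George. Nested dissection of a regular finite element mesh. \emph{SIAM J. Numer. Anal.}, 10, 1973.
\bibitem{GO} P. P. Grinevich and M. A. Olshanskii. An iterative method for the Stokes-type problem with variable viscosity. \emph{SIAM J. Sci. Comput.}, 31, 2009.
\bibitem{HS} P. Heid and E. S\"uli. On the convergence rate of the Ka\v canov scheme for shear-thinning fluids. \emph{Calcolo}, 59, 2022.
\bibitem{KPSZ} R. Kyng, R. Peng, R. Schwieterman, and P. Zhang. Incomplete nested dissection. In \emph{STOC}, 2018.
\bibitem{KZ} R. Kyng and P. Zhang. Hardness results for structured linear systems. In \emph{FOCS}, 2017.
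\bibitem{LRT} R. J. Lipton, D. J. Rose, and R. E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.}, 16, 1979.
\bibitem{MM} D. A. May and L. Moresi. Preconditioned iterative methods for Stokes flow problems arising in computational geodynamics. \emph{Phys. Earth Planet. Inter.}, 171, 2008.
\bibitem{Meckes} E. S. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem{MC} G. W. Milton and A. V. Cherkaev. Which elasticity tensors are realizable? \emph{J. Eng. Mater. Technol.}, 117, 1995.
\bibitem{NW} N. Nisan and A. Wigderson. Rounds in communication complexity revisited. \emph{SIAM J. Comput.}, 22, 1993.
\bibitem{PV} R. Peng and S. Vempala. Solving sparse linear systems faster than matrix multiplication. In \emph{SODA}, 2021.
\bibitem{RSG} J. Rudi, G. Stadler, and O. Ghattas. Weighted BFBT preconditioner for Stokes flow problems with highly heterogeneous viscosity. \emph{SIAM J. Sci. Comput.}, 39, 2017.
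\bibitem{SSW} Y. Shih, G. Stadler, and F. Wechsung. Robust multigrid techniques for augmented Lagrangian preconditioning of incompressible Stokes equations with extreme viscosity variations. \emph{SIAM J. Sci. Comput.}, 45, 2023.
\bibitem{ST} D. A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35, 2014.
\bibitem{GenEO} N. Spillane, V. Dolean, P. Hauret, F. Nataf, C. Pechstein, and R. Scheichl. Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps. \emph{Numer. Math.}, 126, 2014.
\bibitem{Stenberg} R. Stenberg. Error analysis of some finite element methods for the Stokes problem. \emph{Math. Comp.}, 54, 1990.
\bibitem{Kelvin} W. Thomson. On a machine for the solution of simultaneous linear equations. \emph{Proc. Roy. Soc. London}, 28, 1878.
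\bibitem{ZBDM} S. Zampini, D. Boffi, G. Dovletov, and P. Markowich. Auxiliary gradient-flow solvers for generalized Newtonian models. arXiv:2606.05926, 2026.
\end{thebibliography}

\appendix
\section{Appendix}\label{sec:app}

\begin{proof}[\bf Proof of Lemma~\ref{lem:bubble}]
Let $T=[0,1]^d$. For (i), it suffices to show that $q\in Q_h|_T$ is constant if $\int_T\bv\cdot\nabla q\dx=0$ for all $\bv\in U_h(T)$. Let $\chi$ be piecewise quadratic on $[0,1]$, zero at $0,\frac12,1$ and positive elsewhere, and let $\psi(t)=\min\{t,1-t\}$. Then
\[
\bv=\chi(x_1)\,\psi(x_2)\cdots\psi(x_d)\,\partial_1q\;e_1
\]
is continuous, has degree at most $k$ in each variable, and vanishes on $\partial T$. Testing with it gives $\partial_1q=0$. The other derivatives are treated alike.

For (ii), note that $\dim U_h(T)=d(2k-1)^d>\dim Q_h|_T$, so $Z:=U_h(T)\cap W_h\ne\{0\}$. By Korn's inequality, some element of $Z$ is not rigid on some cell. The reflections of $T$ preserve $Z$ and permute the cells transitively. Hence, for each cell, the elements of $Z$ that are rigid on it form a proper subspace. Choose $\bb$ outside these $2^d$ subspaces. Then $|\eps(\bb)|^2$ is a nonzero polynomial on each cell, and small negative powers of such a polynomial are integrable.
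\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:ext}]
Let $\bv_0\in U_h$ equal $\bw$ at the Lagrange nodes in $\Sigma$ and vanish at the other nodes. Then $\bv_0=\bw$ on $\Sigma$. Its flux out of each soft block is $O(\|\bw\|_{L^\infty})$, and these fluxes sum to zero over each chamber.

For two adjacent soft blocks, take the multilinear hat function at the midpoint of their common face and multiply it by the normal. This field lies in $U_h$, vanishes outside the two blocks, and carries a fixed nonzero flux from one to the other. We add such fields along a spanning tree of each chamber, with coefficients $O(N\|\bw\|_{L^\infty})$, to obtain $\bv_1\in U_h$ with zero flux out of every block.

On each soft block $T$, subtract the field given by Lemma~\ref{lem:bubble}(i) for the functional $q\mapsto\int_Tq\,\diver\bv_1\dx$. Using the same linear right inverse on all blocks gives the first extension. For the second, subtract instead the Bogovski\u\i\ field in $H_0^1(T;\R^d)$ with divergence $\diver\bv_1$.
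\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:defect}]
Equivalence of norms on $U_h|_T$ modulo rigid fields gives $\|\bv-\br_T\|_{L^\infty(T)}\lesssim\|\eps(\bv)\|_{L^1(T)}$. Since $\bv$ is continuous and vanishes on $\partial\Omega$, statement (i) follows.

For (ii), extend $\bv$ by zero and put $a=\|\eps(\bv)\|_{L^2(\Sigma)}$ and $G=\|\nabla\bv\|_{L^2(\Omega)}\ge a$. Korn's inequality gives $\|\bv-\br_T\|_{H^1(T)}\lesssim a$ on stiff blocks. A block that meets $\partial\Omega$ has a side on it, and there the trace inequality yields $|\br_T|\lesssim a$.

Now let $z$ be a common vertex of stiff blocks $T,T'$, and let $S_i=\{2^{-i-1}<|x-z|<2^{-i}\}$ for $i\ge0$. By the scale-invariant Poincar\'e inequality, the means of $\bv-\br_T$ over $S_i\cap T$ and $S_{i+1}\cap T$ differ by at most $C\|\nabla(\bv-\br_T)\|_{L^2((S_i\cup S_{i+1})\cap T)}$. By the Cauchy--Schwarz inequality, the mean over $S_i\cap T$ is therefore $O(\sqrt{i+1}\,a)$. The same holds for $T'$.

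Given an integer $L\ge1$, choose $i\in[L,2L)$ with $\|\nabla\bv\|_{L^2(S_i)}\le L^{-1/2}G$. Then the means of $\bv$ over $S_i\cap T$ and $S_i\cap T'$ differ by $O(L^{-1/2}G)$. On $S_i$, the fields $\br_T,\br_{T'}$ differ from their values at $z$ by $O(2^{-L}G)$. Altogether,
\[
|\br_T(z)-\br_{T'}(z)|\lesssim L^{1/2}a+L^{-1/2}G .
\]
Take $L=\lceil G/a\rceil$, or let $L\to\infty$ if $a=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:plane}]
The size and cost are clear from the construction. We use the following features of the layout. The two end blocks of a connector are adjacent to the plates it joins. Each link meets the rest of $\Sigma$ at exactly two points, both on the axis. Distinct connectors are disjoint.

\emph{Proof of (E2).} Let $\eta=\eta(\bv)$. A planar rigid field is determined by its values at two points. So on the plate $C_{ij}$, all $\br_T$ agree up to $O(\eta)$ with one rigid field
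\[
\br_{ij}(x)=(a_{ij}-\rho_{ij}x_2,\ c_{ij}+\rho_{ij}x_1),
\]
which we take from the lower left block. For $j\in\{-1,n\}$, this field is $O(\eta)$ on the plate.

Each block of a connector has a side on the axis, and the axial component of a rigid field is constant along that side. Thus the axial velocities of the two plates at the ends of the axis agree up to $O(\eta)$. Applying this to the two horizontal connectors, whose heights differ by $4$, gives $\rho_{i+1,j}=\rho_{ij}+O(\eta)$. Hence $\rho_{ij}=\rho_j(\bv)+O(n\eta)$ for $0\le j<n$.

Fix $i$, and let $V_j$ be the vertical component of $\br_{ij}$ at the abscissa $12i+2+4X_{ij}$. The vertical connectors give $V_{-1}=O(\eta)$, $V_{n-1}=O(\eta)$, and
\begin{equation}\label{eq:column}
V_j-V_{j-1}=4(X_{ij}-X_{i,j-1})\rho_{ij}+O(\eta),\qquad0\le j<n .
\end{equation}
We sum over $j$ and use $X_{i,-1}=0$ and $\rho_n=0$ to get
\[
(X\xi(\bv))_i=\sum_{j=0}^{n-1}X_{ij}(\rho_j-\rho_{j+1})=\sum_{j=0}^{n-1}(X_{ij}-X_{i,j-1})\rho_j=O(n^2\eta).
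\]
Induction on $\gamma$ in \eqref{eq:binary} now shows that $y^\pm_{j\gamma}=\pm2^\gamma y_j+O(2^\gamma n^2\eta)$. So each component of $\tilde Ay$ is $O(m2^\beta n^2\eta)$. Multiplying the first $m$ components by $A^{-1}$ gives (E2).

\emph{Proof of (E1).} Let $\xi$ be the solution of $X\xi=0$ with $y=(A^{-1}g,1)$, and put $\rho_j=\sum_{l\ge j}\xi_l$. Keep the plates on the wall at rest. Give each other plate the velocity $(-\rho_jx_2,\,c_{ij}+\rho_jx_1)$, and let the end blocks of the connectors move with their plates. The axial velocities agree across all horizontal connectors. Choose $c_{i0},c_{i1},\dots$ successively so that they also agree across the vertical connector below each plate. Then \eqref{eq:column} holds without error, so $V_{n-1}=4(X\xi)_i=0$, and they agree across the top connector as well.

At the common vertex of the two links of each connector, prescribe the common axial velocity and an arbitrary transverse velocity. Each link then has equal axial velocities at its two contact points, and these data determine a rigid field on it. We obtain a motion with $\ell_0=1$ and one free parameter per connector.

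Increasing this parameter by $t$ adds a flux $t$ through the axis. Since a rigid block has zero net flux, the fluxes of the chambers on the two sides of the connector change by $t$ and $-t$, and no other chamber is affected. Consider the graph whose vertices are the chambers and whose edges are the connectors. It is connected, because the soft blocks and the links together form a connected system of corridors between the plates. The fluxes of all chambers sum to zero. We can therefore cancel them by choosing the parameters along a spanning tree. All velocities are bounded by $N^C\max_j|\xi_j|\le(2^\beta m)^C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:space}]
\emph{Midpoint form.} Start with the unknowns $y_1,\dots,y_{m+1}$ of $[A,-g]y=0$ and an unknown $o$, which will be held at zero. Introduce the multiples $2^\gamma y_j$, $\gamma<\beta$, by repeated doubling. For each row, add up the positive and the negative terms of its binary expansion separately, one term at a time and starting from $o$, and equate the two sums.

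An addition $\zeta=\xi+\xi'$ is expressed with one more unknown $\nu$ by $2\nu=\xi+\xi'$ and $2\nu=\zeta+o$. An equality $\zeta=\xi$ is expressed by $2\zeta=\xi+\xi$. We obtain $n=O(\beta\sigma)$ unknowns and equations, all equations being of the form
\begin{equation}\label{eq:mid}
2\xi'=\xi+\xi''.
\end{equation}
There is a solution with $o=0$ and $y=(A^{-1}g,1)$, bounded by $(2^\beta\sigma)^C$. Conversely, suppose that the equations and $o=0$ hold up to an error $e$. Errors grow by a factor $O(2^\beta)$ in the doublings and then add up. Hence $|y_j-(A^{-1}g)_jy_{m+1}|\le(2^\beta\sigma)^Ce$.

\emph{Gadgets.} Write $(a,b,c)$ for the block $[a,a+1]\times[b,b+1]\times[c,c+1]$, and call $c$ its layer. The bottom wall is $x_3=0$. Assign a $16\times16$ tile of this wall to each unknown and each equation. Arrange the tiles in a square array of side $O(\sqrt n)$, at distance at least $4$ from the other walls. In coordinates relative to its tile, each gadget consists of the following stiff blocks.
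\begin{itemize}
\item An unknown has, for $a\in\{0,4\}$, a \emph{port} $(a,0,1)$, a \emph{link} $(a+1,1,1)$, and an \emph{anchor} $(a,2,0),(a,2,1)$. For $o$, we add the block $(0,0,0)$.
\item An equation \eqref{eq:mid} has ports $(0,0,1),(0,4,1),(0,8,1)$, assigned to $\xi,\xi',\xi''$ respectively. It also has a \emph{lever}, made of $(1,b,1)$ for $b\in\{1,5,9\}$ and $(2,b,1)$ for $1\le b\le9$.
\end{itemize}
A link meets its port in the vertical edge over $(a+1,1)$, and its anchor in the vertical edge over $(a+1,2)$. A lever meets its ports in the vertical edges over $(1,1)$, $(1,5)$ and $(1,9)$.

\emph{Wiring.} The horizontal positions of the ports lie in $4\Z^2$. List the ports assigned to each unknown, and join each to the next by a \emph{wire}. Color the wires with $\gamma=1,\dots,\Gamma$ so that wires of equal color have different second coordinates at their sources and different first coordinates at their targets. Each wire conflicts with $O(\sqrt n)$ others, so a greedy coloring has $\Gamma=O(\sqrt n)$ and costs $O(n^{3/2})$.

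Extend every port upward by a stiff pillar that ends in layer $4\Gamma+1$. A wire of color $\gamma$ from $(a,b)$ to $(a',b')$ is the following path of stiff blocks:
\[
(a,b)\to(a,b+2)\to(a'+2,b+2)\ \text{ in layer }4\gamma-1,
\]
then two layers up, and then
\[
(a'+2,b+2)\to(a'+2,b')\to(a',b')\ \text{ in layer }4\gamma+1 .
\]
Two blocks are disjoint when one of their coordinates differs by at least $2$. By the coloring and the offsets, a wire therefore meets no pillar except its own two, and it meets no other wire. So the ports, pillars and wires of one unknown form a \emph{body} that is connected under adjacency, and different bodies are disjoint. Everything fits, with a margin at the top, into a cube of side $O(\sqrt n)$.

In an even layer the stiff blocks are pairwise disjoint, so the soft blocks of that layer are connected. Each of these stiff blocks has stiff blocks or the wall directly above and below it. Thus each soft block of an odd layer is adjacent to soft blocks of the neighboring layers. There is consequently only one chamber, and every motion is balanced.

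\emph{Kinematics.} Let $\bv\in L^2(\Omega;\R^3)$. The following statements hold up to errors $N^C\eta(\bv)$. Adjacent blocks share four vertices, so each body, lever and anchor moves with a single rigid field. The anchors and the body of $o$ have a face on the wall and are at rest. A link can only rotate about the edge it shares with its anchor. Along the edge it shares with its port, its velocity is then a constant multiple of $e_1$. Each body has two such edges, which differ by $4e_1$, and this forces it to translate along $e_1$. The velocity of a lever is affine, so the speeds of the three bodies attached to it satisfy \eqref{eq:mid}.

Let $\ell_1,\dots,\ell_m,\ell_0$ be the means of $v_1$ over one port of each of $y_1,\dots,y_m,y_{m+1}$. Then (E2) follows from the error bound for the midpoint form.

For (E1), translate each body along $e_1$ with the speed given by the exact solution. In tile coordinates, give a link of the unknown $\xi$ and a lever the velocities
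\[
\xi\,(2-x_2,\ x_1-a-1,\ 0)\qquad\text{and}\qquad \xi e_1+\tfrac18(\xi''-\xi)\,(x_2-1,\ 1-x_1,\ 0),
\]
respectively. These fields are rigid and match on all contact edges.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:flow}]
Put $H=N\Lambda/\theta\ge2$. By (E1) and Lemma~\ref{lem:ext}, there is $\bv^*\in W_h$ with
\[
\eps(\bv^*)=0\text{ on }\Sigma,\qquad\ell_0(\bv^*)=1,\qquad\|\nabla\bv^*\|_{L^\infty}\le H^C .
\]
Let $\bw=\bu_h$ in case (i) and $\bw=\bu_h-\bu_0$ in case (ii). We shall show that
\begin{equation}\label{eq:goal}
\ell_0(\bw)\ge H^{-C},\qquad\eta(\bw)\le\frac\theta{4\Lambda}\ell_0(\bw).
\end{equation}
This suffices. Indeed, $\eta(\tilde\bw-\bw)\lesssim\tau$ by Lemma~\ref{lem:defect}(i), and $|\ell_0(\tilde\bw-\bw)|\lesssim N\tau$ by Poincar\'e's inequality. If $1/\tau$ is a large power of $H$, we get $\ell_0(\tilde\bw)>0$ and $\Lambda\eta(\tilde\bw)\le\theta\ell_0(\tilde\bw)$. Then (E2) gives \eqref{eq:recover}.

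(i) Testing the Euler--Lagrange equation with $\bw$ and $\bv^*$ gives $\ell_0(\bw)=\|\bw\|_\mu^2$ and $1\le\|\bw\|_\mu\|\bv^*\|_\mu$. The norm $\|\bv^*\|_\mu\le H^C$ does not depend on $M$. Hence $\|\bw\|_\mu\ge H^{-C}$, and Lemma~\ref{lem:defect}(i) yields
\[
\eta(\bw)\lesssim M^{-1/2}\|\bw\|_\mu\le M^{-1/2}H^C\ell_0(\bw).
\]
Thus \eqref{eq:goal} holds when $M$ is a large power of $H$.

(ii) Let $B(\bv)\ge0$ be the integral over $\Omega$ of the left-hand side of \eqref{eq:bregman}, with $Y=\eps(\bu_0)$ and $Z=\eps(\bv)$. By \eqref{eq:load}, $\bw$ minimizes $B-\delta\ell_0$ on $W_h$. We claim that there are exponents $1<r<s$ with
\begin{equation}\label{eq:two}
\eta(\bw)^r\lesssim B(\bw),\qquad B(t\bv^*)\le H^Ct^s\quad\text{for all }t>0 .
\end{equation}

For $p>2$, take $r=2$ and $s=p$. On a stiff block $T$ we have $B(\bw)\gtrsim\int_T|\eps(\bb)|^{p-2}|\eps(\bw)|^2\dx$. The weight is positive almost everywhere, so in finite dimensions this integral dominates $c\|\eps(\bw)\|_{L^1(T)}^2$. Lemma~\ref{lem:defect}(i) gives the first bound. Since $\eps(\bv^*)$ is supported in the soft blocks, where $\bu_0=0$, we have $B(t\bv^*)=\frac1pt^p\|\eps(\bv^*)\|_{L^p}^p$.

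For $p<2$, take $r=p$ and $s=p+\kappa$, with $0<\kappa\le2-p$ as in Lemma~\ref{lem:bubble}(ii). Now $\bu_0=0$ on $\Sigma$, so $B(\bw)\ge\frac1p\|\eps(\bw)\|_{L^p(\Sigma)}^p$, which gives the first bound. On a soft block,
\[
\big(|\eps(\bb)|+t|\eps(\bv^*)|\big)^{p-2}t^2|\eps(\bv^*)|^2\le|\eps(\bb)|^{-\kappa}\big(t|\eps(\bv^*)|\big)^{p+\kappa},
\]
and integration gives the second. This proves \eqref{eq:two}.

We compare $\bw$ with $t\bv^*$, where $H^Ct^{s-1}=\delta/2$. This gives $B(\bw)-\delta\ell_0(\bw)\le-\delta t/2$. Hence $\ell_0(\bw)\ge t/2$ and $B(\bw)\le\delta\ell_0(\bw)$, so that
\[
\Big(\frac{\eta(\bw)}{\ell_0(\bw)}\Big)^r\lesssim\delta\,\ell_0(\bw)^{1-r}\le H^C\delta^{\frac{s-r}{s-1}} .
\]
Since $s>r$, both inequalities in \eqref{eq:goal} hold when $1/\delta$ is a large power of $H$.

(iii) Take for $\bv^*$ the divergence-free extension from Lemma~\ref{lem:ext}. As in (i), $\|\bu\|_\mu\ge H^{-C}$. Testing the equation for $\bu$ with $\tilde\bw$ gives $\ell_0(\tilde\bw)\ge\frac12\|\bu\|_\mu^2$. By Lemma~\ref{lem:defect}(ii) and Korn's inequality in $H_0^1$,
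\[
\eta(\tilde\bw)\lesssim M^{-1/4}\|\tilde\bw\|_\mu\lesssim M^{-1/4}\|\bu\|_\mu\le M^{-1/4}H^C\ell_0(\tilde\bw).
\]
We conclude by (E2), again taking $M$ to be a large power of $H$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:seq}]
Encode the system by Theorem~\ref{thm:plane} or Theorem~\ref{thm:space}. Then $N=m^{2+o(1)}$ or $N=\sigma^{3/2+o(1)}$, respectively, and $\Lambda$ is polynomial in $N$. For inverse polynomial $\theta$, the numbers $M$ and $1/\tau$ of Theorem~\ref{thm:flow} are polynomial in $N$ as well, and the load is bounded. Building the instance and evaluating the readouts take $O(N)$ operations. One call to the solver, followed by \eqref{eq:recover}, gives the result.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:haar}]
Suppose that no such $K$ exists. Then we can choose successively orthonormal vectors $z_1,\dots,z_J$ and subspaces $W_1,\dots,W_J$ of dimension at most $J$ such that
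\[
\E\,G(O)^2>C_0J^2/m,\qquad\text{where}\quad G(O):=\Big(\sum_{i=1}^J|\pi_{W_i}Oz_i|^2\Big)^{1/2}.
\]
The function $G$ is $1$-Lipschitz in the Frobenius norm, and its mean under Haar measure is at most $J/\sqrt m$. On $SO(m)$ with $m\ge3$, a $1$-Lipschitz function exceeds its mean by $t$ only on a set of measure at most $e^{-cmt^2}$ \cite[Theorem~5.17]{Meckes}. For our $O$, this gives
\[
\E\big(G(O)-J/\sqrt m\big)_+^2\le\int_0^\infty2t\min\{1,4^De^{-cmt^2}\}\,\mathrm dt\lesssim\frac Dm\le\frac{J^2}m .
\]
Hence $\E\,G(O)^2\lesssim J^2/m$, which is a contradiction for large $C_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:par}]
We may assume $D\le m^2$.

\emph{The instances.} Let $O_1,\dots,O_P$ be independent and Haar distributed on $SO(m)$, and put $x_0=e_1$ and $x_t=O_tx_{t-1}$. Let $L=2^{\beta-1}$ be the least power of two with $L\ge8m^2$. Consider the system
\[
L\hat x_0=Le_1,\qquad L\hat x_t-\lfloor LO_t\rfloor\hat x_{t-1}=0\quad(1\le t\le P),
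\]
with entrywise rounding. We have $\|L^{-1}\lfloor LO_t\rfloor-O_t\|\le1/(8m)$ and $P\le m$. So all products of consecutive matrices $L^{-1}\lfloor LO_t\rfloor$ have norm at most $e^{1/8}$. It follows that this is a $\beta$-bit system and that $|\hat x_P-x_P|\le e^{1/8}-1<\frac14$.

Encode it as in Section~\ref{sec:plane}, and apply Theorem~\ref{thm:flow} with $\theta=1/(4\sqrt m)$ and a value of $\Lambda$ common to all instances. Cut $\Omega$ along the grid $36\beta m\,\Z^2$. The matrix $O_t$ then affects only the data in the subdomain of index $(t,t-1)$, whose owner we call processor $t$. The data of all other processors are fixed.

The readouts are supported in the plates $C_{0j}$, which lie in subdomains with fixed data. Once the random bits are fixed, the output there is a function of the broadcast messages alone. By averaging, we can fix the random bits so that the messages determine a vector $\tilde x$ with
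\begin{equation}\label{eq:success}
|\tilde x-x_P|\le\tfrac12\qquad\text{with probability at least }\tfrac23\text{ over }O_1,\dots,O_P .
\end{equation}

\emph{Conditional laws.} Let $\Pi_r$ be the list of all messages of the first $r$ rounds. Let $\mathcal A_t^r\subset SO(m)$ be the set of values of $O_t$ for which processor $t$, on hearing the messages of $\Pi_{r-1}$, sends in rounds $1,\dots,r$ the messages recorded in $\Pi_r$. The set of inputs that produce a given $\Pi_r$ is the product of the sets $\mathcal A^r_t$. So, given $\Pi_r$, the matrices $O_t$ are independent and uniformly distributed on $\mathcal A_t^r$.

Fix all matrices except $O_t$. As $O_t$ varies, at most $2^D$ lists $\Pi_r$ occur, and the corresponding sets $\mathcal A_t^r$ partition $SO(m)$. Hence $\mathcal A_t^r$ has measure less than $4^{-D}$ with probability at most $2^{-D}\le1/m$. On this event let $K_t^r=\{0\}$. Otherwise let $K_t^r$ be the subspace that Lemma~\ref{lem:haar} assigns to the set $\mathcal A_t^r$.

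\emph{The recursion.} Let $J=\lceil\sqrt D\rceil$ and $\lambda^2=C_0J/m$, and define
\[
a(t,r)^2:=\E\Big[\max_{\dim W\le J}\E\big(|\pi_Wx_t|^2\,\big|\,\Pi_r\big)\Big].
\]
For $t\ge1$ the vector $x_t$ is uniformly distributed on the unit sphere, so $a(t,0)\le\lambda$. Let $t\ge2$ and $r\ge1$, let $W=W(\Pi_r)$ attain the maximum, and write $K=K_t^r$. Then
\[
|\pi_Wx_t|\le|\pi_Kx_{t-1}|+|\pi_WO_t\pi_{K^\perp}x_{t-1}| .
\]
Given $\Pi_r$, the subspaces $W$ and $K$ are fixed and $O_t$ is independent of $x_{t-1}$. By Lemma~\ref{lem:haar}, the last term has mean square at most $\lambda^2+1/m\le2\lambda^2$.

For the first term we condition on $\Pi_{r-1}$ instead. Then $K$ depends only on the next message of processor $t$. It is thus a function of $O_t$, and so it is independent of $x_{t-1}$. Therefore $\E|\pi_Kx_{t-1}|^2\le a(t-1,r-1)^2$. The triangle inequality in $L^2$ gives
\[
a(t,r)\le a(t-1,r-1)+2\lambda .
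\]
Since $R<P$, iteration yields $a(P,R)\le(2R+1)\lambda$.

Finally, take $W$ to be the span of $\tilde x$. On the event in \eqref{eq:success} we have $|\pi_Wx_P|^2\ge\frac34$, so $a(P,R)^2\ge\frac12$. We conclude that
\[
\tfrac12\le(2R+1)^2\,\frac{2C_0\sqrt D}{m},
\]
which is \eqref{eq:tradeoff}.
\end{proof}

\end{document}
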